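\documentclass[english]{amsart}
\usepackage{babel,amsmath,amssymb}

\newtheorem{blank}{}[section]
\newenvironment{abs}{\begin{blank}\rm}{\end{blank}}
\newenvironment{lemma}{\begin{blank}{\bf Lemma.}}{\end{blank}}
\newenvironment{proposition}{\begin{blank}{\bf Proposition.}}{\end{blank}}
\newenvironment{theorem}{\begin{blank}{\bf Theorem.}}{\end{blank}}
\newenvironment{corollary}{\begin{blank}{\bf Corollary.}}{\end{blank}}
\newenvironment{example}{\begin{blank}{\bf Example.}\rm}{\end{blank}}

\newcommand{\PN}{{\mathbb P}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\id}{{\rm id}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
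\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Van de Ven's theorem for rational homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

By a theorem of Van de Ven (\cite{VdV}), a submanifold $X$ of $M=\PN_n$ is linear as soon as the sequence
\[0\longrightarrow T_X\longrightarrow T_M|_X\longrightarrow N_{X/M}\longrightarrow 0\]
splits. Consequently the linear subspaces are the only submanifolds of $\PN_n$ which are holomorphic retracts of a neighborhood, or which have a holomorphic tubular neighborhood (see \cite{MoRo}).

Jahnke began the search for such a theorem on an arbitrary rational homogeneous manifold $M=G/P$ (\cite{Ja}). She treated quadrics and $\PN(T_{\PN_2})$, and asked whether $X$ is always rational homogeneous. Ding proved this for many $M$ of Picard number one (\cite{Ding}), and Floris and H\"oring proved it in general (\cite{FH1}). They also posed the problem of describing the embeddings, solved it for divisors, and suggested that a general classification might exist (\cite{FH2}).

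In this paper we prove a Van de Ven theorem for every $G/P$ and every codimension. It requires a splitting of higher order, and we show that at order one the classification problem is wild. Say that $X$ {\em splits to order $k$} if its $k$-th infinitesimal neighborhood retracts onto it; order one is the splitting of the sequence above. Call a submanifold of $M$ {\em linear} if it is a Schubert variety of subdiagram type or a linear space (see \ref{linear}).

\medskip
\noindent{\bf \ref{main}~Theorem.} {\em For every rational homogeneous manifold $M=G/P$ there is an integer $k(M)$ such that the following are equivalent for a submanifold $X\subset M$:
\begin{enumerate}
\item $X$ splits to order $k(M)$;
\item $X$ is a holomorphic retract of a neighborhood;
\item $X$ is an algebraic retract of a Zariski open neighborhood;
\item there are projections $p_a:M\to G/P_a$ and linear submanifolds $Y_a\subset G/P_a$ such that $(p_1,\dots,p_s)$ maps $X$ isomorphically onto $Y_1\times\dots\times Y_s$.
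\end{enumerate}
If $G$ is simply laced and $M$ has depth $d$, one may take $k(M)=2d+68$.}
\medskip

In Picard number one, (4) just says that $X$ is linear. Note that $k(M)$ does not depend on $X$, although the submanifolds in question have unbounded degree. For groups which are not simply laced our proof gives no explicit value of $k(M)$. The constant $68$ is presumably far from optimal, but order three is in general not enough (Example~\ref{twistor}). Tubular neighborhoods are classified in Theorem~\ref{tube}.

The main idea is that a retraction, restricted to a small translate of a line of $X$, is given by M\"obius functions. The vanishing of their Schwarzian derivative survives a rescaling which turns the retraction into a quotient of Pl\"ucker coordinates. This forces the lines of $X$ to project to lines.

At order one there are obvious unbounded families, for instance all graphs in a product $Y_1\times Y_2\subset M$ with splitting tangent sequence. A splitting, however, is the same as a certain linear map from $\fh=H^0(X,T_X)$ to the Lie algebra of $G$, and all these graphs share one such map. So one might hope to list these maps instead. For flag manifolds we call them $X$-modules (see \ref{modules}).

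\medskip
\noindent{\bf \ref{universal}~Theorem.} {\em Let $X$ be rational homogeneous and $V$ any $X$-module. Then $X$ has an embedding into a flag manifold whose tangent sequence has exactly one splitting, and this splitting contains $V$ as a direct summand.}
\medskip

Hence for every $X$ such a list would contain the classification of irreducible pairs of matrices up to conjugation (Corollary~\ref{wild}).

\section{Splitting of neighborhoods}

We first collect the definitions and the standard facts used later.

\begin{abs}\label{notation}
{\bf Notations and Conventions.} We work over $\KC$. Submanifolds are closed, connected and of positive dimension. Let $M=G/P$, with $G$ adjoint and acting effectively. Fix a maximal torus and a Borel subgroup $T\subset B\subset P$, and let $o$ be the base point. Let $I$ be the set of marked nodes and $\omega_i$, $i\in I$, the fundamental divisors. A subset $A\subset I$ defines a {\em projection} $p_A:M\to M_A$. The parabolic subgroup $P$ defines a grading $\fg=\fg_{-d}\oplus\dots\oplus\fg_d$ with $\fp=\fg_{\ge0}$, and $d$ is the {\em depth} of $M$. For $y\in M$ we write $P_y$ for the stabilizer, $U_y$ for its unipotent radical, and $\fp_y,\fu_y$ for their Lie algebras.

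We have $\fg_{-1}=\bigoplus_{i\in I}D_i$, and the $D_i$ are the irreducible $P$-submodules of $\fg/\fp$. They define subbundles $D_i\subset T_M$. Those with $i\notin A$ generate the relative tangent bundle of $p_A$ by brackets of length at most $d$.

A {\em line} of type $i$ is a curve $C$ with $\omega_j.C=\delta_{ij}$. The tangent directions of the translates of the Schubert line of type $i$ span $D_i$. If $G$ is simply laced, every line is such a translate (\cite{LM}, Theorem~4.3). If $G$ is simple, $T_M$ is stable with respect to $-K_M$ (\cite{AB}), so its endomorphisms are scalars. In general $T_M$ is semistable, since $M$ is K\"ahler-Einstein.

A submanifold $X\subset M$ with splitting tangent sequence is rational homogeneous (\cite{FH1}). For rational homogeneous $X$ we put $H=\Aut^0(X)$. We write $\fh$ for its Lie algebra, $\fq_x\supset\fn_x$ for the isotropy algebra and its nilradical, and $L_j$ for the fundamental divisors.
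\end{abs}

\begin{abs}\label{order}
{\bf Splitting to order $k$.} We will need this notion for an immersion $f:X\to M$. Locally on $X$ it is an embedding, so the infinitesimal neighborhoods $X^{(k)}$ are defined as complex spaces. We say that $f$ splits to order $k$ if there is a retraction $r:X^{(k)}\to X$.

Let $\Gamma\subset X\times M$ be the graph of $f$. In local coordinates one sees that $r$ is the same as a morphism $\Gamma^{(k)}\to X$ which is the identity on $\Gamma=X$ and whose derivative along the first factor vanishes on $\Gamma^{(k-1)}$. So $r$ is an algebraic object.

Let $\fm$ be the maximal ideal of $1\in G$. The maps $r\circ g\circ f$, $g\in G$, form a deformation of $\id_X$ over $\sO_G/\fm^{k+1}$. Hence
\begin{equation}\label{rho}
r(g\,f(x))\equiv\rho(g)\,x \mod \fm^{k+1}
\end{equation}
for some germ of a holomorphic map $\rho:(G,1)\to(H,1)$.
\end{abs}

\begin{abs}\label{linear}
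{\bf Linear submanifolds.} A submanifold $Y\subset M$ is of {\em subdiagram type} if it is the closed orbit of a parabolic subgroup of $\Aut^0(M)$. Up to translation it is then the orbit of $o$ under the Levi subgroup of a subdiagram $J$. We call $Y$ {\em linear} if it is of subdiagram type, or if $M$ has Picard number one and $Y$ is a linear space in the minimal embedding.

A linear submanifold is an algebraic retract of a Zariski open set. In the first case this set is the open orbit of the opposite parabolic subgroup, and the retraction is the limit under a central one-parameter subgroup of the Levi subgroup. In the second case project from a complementary linear space.

Finally, an immersion $f:X\to M$ is a {\em linear immersion} if $H$ is simple and $f^*$ maps the $\omega_i$ bijectively to the $L_j$. It maps lines to lines.
\end{abs}

\begin{abs}\label{adapted}
{\bf Adapted maps.} By the Killing form, $\Omega_X$ is the subbundle of $\fh\otimes\sO_X$ with fibers $\fn_x$. In the same way any nondegenerate invariant form on $\fg$ identifies $\Omega_{M,y}$ with $\fu_y$. Call a linear map $\varphi:\fh\to\fg$ {\em adapted} to a morphism $f:X\to M$ if $\varphi(\fn_x)\subset\fu_{f(x)}$ for all $x$. Since $H^0(X,T_X)=\fh$, adapted maps are the same as bundle maps $\Omega_X\to f^*\Omega_M$. Put
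\[c(\varphi)=df^*\circ\varphi\in\End(\Omega_X).\]
The splittings of the tangent sequence are the adapted maps with $c(\varphi)=\id$. The transpose of such a map is the projection of vector fields used in \cite{Ding}.
\end{abs}

\begin{abs}\label{G3}
{\bf Formal functions.} An irreducible subvariety $Y\subset M$ {\em generates} $M$ if no $\omega_i$ is trivial on $Y$, that is, if $Y$ lies in no fiber of a nonconstant projection. In this case every formal-rational function along $Y$ is a rational function on $M$ (\cite{BS}, see also \cite{CP}, \S1; this goes back to Chow and Faltings). By faithful flatness of completion, the extension is regular at those points of $Y$ where the formal function is regular.
\end{abs}

\section{The Schwarzian derivative}

Here we reduce the classification to linear immersions. Put $\nu=64$ if $G$ is simply laced and $\nu=192$ otherwise.

\begin{lemma}\label{vanishing}
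Let $F\neq0$ be a regular function on $P$. Assume that on every maximal torus $F$ is a linear combination of characters which are sums of at most four roots. Then $F$ vanishes at $1$ to order at most $\nu$. If $G$ is simply laced and $F$ is a matrix coefficient of $\fg/\fp$, the order is at most $3$.
\end{lemma}

\begin{proof}
The union of the maximal tori is dense in $P$, so $F$ is nonzero on one of them. Normalize the scalar product such that in every simple factor the shortest roots have square length $2$; it is then integral on the root lattice. Let $\chi_0$ be a longest character occurring in $F$. Then $2|\chi_0|^2\le\nu$. For any other character $\chi$ occurring, $(\chi,\chi_0)$ is an integer in $[-|\chi_0|^2,|\chi_0|^2)$. Hence an invariant differential operator of order at most $\nu$ kills all these $\chi$ but not $\chi_0$. Applied to $F$, it gives a nonzero value at $1$. In the second case $(\chi,\chi_0)\in\{-1,0,1\}$.
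\end{proof}

\begin{lemma}\label{schwarz}
Let $X\subset M$ have a retraction $r$ of order $k=\nu+2b$, and let $y$ be a quotient of two sections of $L_j$. On a small open subset of $M$ meeting $X$, choose a holomorphic function $R$ which equals $y\circ r$ on $X^{(k)}$. Let $A$ be the set of $i\in I$ such that $dR|_{D_i}$ vanishes along $X$ to order at most $b$. Then
\[\sum_{i\in A}\omega_i.C\le L_j.C\qquad\mbox{for every line $C$ of $X$.}\]
\end{lemma}

\begin{proof}
Let $U^-=\exp(\fg_{<0})$. On the big cell define $z_i(\exp(\xi)o)=\langle e_i,\xi\rangle$, where $e_i$ is the simple root vector of the node $i$. Then $z_i$ is a quotient of two sections of $\omega_i$, and its polar divisor is the prime Schubert divisor of class $\omega_i$. Translation by an element of $U^-$ changes $z_i$ by a constant.

Translating $C$ in $X$, we may assume that it passes through a general point of the given open part of $X$. Let $\gamma(t)$ be a parametrization of $C$. At a general point of $C$, the sections $dR|_{D_i}$, $i\in A$, vanish to order at most $b$. Fix such a point; after translation in $M$ it is $\gamma(0)=o$. Assume first $L_j.C=1$.

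\smallskip
1.) For a function of $t$ put $S(F)=2F'F'''-3(F'')^2$, and let $S(\cdot,\cdot)$ be the associated symmetric bilinear expression. Recall that $S(F)=0$ if and only if $F$ is constant or a M\"obius function. This applies to $y(h\gamma(t))$ for $h\in H$. So (\ref{rho}) gives
\[\Sigma(g):=S\big(R(g\gamma(t))\big)\big|_{t=0}\in\fm^{k+1}.\]
Write $g=up$ with $u\in U^-$ near $1$ and $p\in P$. As a function of $p$, the $l$-th derivative of $R(up\gamma(t))$ at $t=0$ is a matrix coefficient of the $P$-module $\fm_o/\fm_o^{l+1}$, whose weights are sums of at most $l$ roots. Hence the functions $p\mapsto\Sigma(up)$ are defined on all of $P$. They lie in a fixed finite dimensional space to which Lemma~\ref{vanishing} applies. On that space, evaluation at any $p$ is a linear combination of derivatives at $1$ of order at most $\nu$. Therefore, for {\em every} $p\in P$,
\begin{equation}\label{sigma}
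u\mapsto\Sigma(up)\quad\mbox{vanishes at $u=1$ to order greater than $2b$.}
\end{equation}

\smallskip
2.) Write $p\gamma(t)=\exp(\xi_p(t))o$ with $\xi_p(t)\in\fg_{<0}$. Let $\lambda_i(u)\in D_i^*$ be $dR|_{D_i}$ at the point $uo$, in the trivialization given by $U^-$. For $s\in(\KC^*)^I$ let $\delta(s)$ be the central element of the Levi subgroup of $P$ which acts on $D_i$ by $s_i$. Then
\[R(u\,\delta(s)\,p\,\gamma(t))=R(uo)+\sum_is_i\langle\lambda_i(u),\xi_p(t)\rangle+\mbox{terms of higher degree in $s$}.\]
Apply (\ref{sigma}) to $\delta(s)p$ and take the coefficient of $s_is_{i'}$. We find that
\[S\big(\langle\lambda_i(u),\xi_p\rangle,\langle\lambda_{i'}(u),\xi_p\rangle\big)\big|_{t=0}\]
vanishes at $u=1$ to order greater than $2b$. Let $i,i'\in A$. The leading coefficients of $\lambda_i(u)$ and $\lambda_{i'}(u)$ along a general arc through $1$ are then nonzero covectors $\lambda,\lambda'$ with
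\[S\big(\langle\lambda,\xi_p\rangle,\langle\lambda',\xi_p\rangle\big)\big|_{t=0}=0\qquad\mbox{for all }p\in P.\]
The pairs of lines in $D_i^*$ and $D_{i'}^*$ with this property form a closed set, stable under the Levi subgroup. Both modules are irreducible, with lowest weight vectors $e_i$ and $e_{i'}$. By Borel's fixed point theorem the pair $(e_i,e_{i'})$ has the property.

\smallskip
3.) Put $z=\sum_{i\in A}z_i$. We have shown that $S(z\circ g\circ\gamma)$ vanishes at $t=0$ for $g\in P$, hence for $g\in U^-P$. The same holds at all nearby points of $C$. So for general $g\in G$ the rational function $z\circ g\circ\gamma$ has degree at most one. By Kleiman's transversality theorem it has $\sum_{i\in A}\omega_i.C$ poles, which proves the claim.

If $L_j.C=0$, then $y(h\gamma(t))$ is constant. The same argument with $F'$ in place of $S(F)$ shows that $z\circ g\circ\gamma$ is constant.
\end{proof}

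\begin{proposition}\label{reduction}
Let $m\ge1$, and let $X\subset M$ split to order $\nu+2(m+d-2)$. Write $X=X_1\times\dots\times X_s$ with $\Aut^0(X_a)$ simple. Then there are subsets $A_a\subset I$ such that $p_{A_a}|_X$ is the projection to $X_a$, followed by a linear immersion $X_a\to M_{A_a}$ which splits to order $m$.
\end{proposition}

\begin{proof}
Assume first that $X$ generates $M$, and put $b=m+d-2\ge d-1$. Fix $j$ and a nonzero section $\sigma_0$ of $L_j$. For $y=\sigma/\sigma_0$ choose $R$ as in Lemma~\ref{schwarz}, depending linearly on $\sigma$. Let $A$ be the set obtained for general $\sigma$; it contains the sets obtained for all other $\sigma$.

If $dR$ vanishes to order $l$ along $X$ on two vector fields, it vanishes to order at least $l-1$ on their bracket. Since $dR$ does not vanish along $X$ for general $\sigma$, this shows $A\neq\emptyset$. Each $\omega_i|_X$ is nef and nontrivial. So Lemma~\ref{schwarz} shows that $A$ consists of one node $i(j)$, and that $\omega_{i(j)}|_X=L_j$.

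Let $A_a$ be the set of those $i(j)$ for which $L_j$ comes from $X_a$. Then $p_{A_a}|_X$ factors through a map $f_a:X_a\to M_{A_a}$ which matches the fundamental divisors. Let $r_a$ be the component of $r$ with values in $X_a$. The functions $y$ provide local coordinates on $X_a$, so $dr_a$ vanishes to order at least $b+1$ on every $D_i$ with $i\notin A_a$. Taking brackets, it vanishes to order at least $b+1-(d-1)=m$ on the relative tangent bundle of $p_{A_a}$. This holds on an open part of $X$, hence along all of $X$.

Identify $X_a$ with a slice of the product $X$. Since $dr_a$ is the identity on $T_{X_a}$, it follows that $f_a$ is an immersion. Choose local coordinates $(x,n,v)$ with $X_a=\{n=v=0\}$ and $p_{A_a}=(x,n)$. Then $r_a$ is independent of $v$ modulo $(n,v)^{m+1}$. So $f_a$ splits to order $m$.

In general, let $M_0$ be the fiber containing $X$ of the projection defined by those $\omega_i$ which are trivial on $X$. Then $X$ generates $M_0$, the depth of $M_0$ is at most $d$, and $r$ restricts to $M_0$. We obtain linear immersions into $p_{A_a}(M_0)$. This is a submanifold of subdiagram type of $M_{A_a}$ with the same marked nodes. It remains to compose with its retraction from \ref{linear}.
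\end{proof}

\section{Linear immersions}

We start with the simply laced case, where order four is enough.

\begin{proposition}\label{ADE}
Let $G$ be simply laced. A linear immersion $f:X\to M$ which splits to order $4$ is an embedding onto a submanifold of subdiagram type.
\end{proposition}

\begin{proof}
1.) We claim that no nonzero $\tau\in T_{M,f(x)}$ is killed by all bundle maps $f^*T_M\to T_X$. By (\ref{rho}), the differential of $\rho(g)^{-1}\circ r\circ g$ along $X$ is a family of such maps, defined modulo $\fm^4$. Suppose that all its Taylor coefficients kill $\tau$. Then $p\mapsto dr(p\tau)$, $p\in P_{f(x)}$, vanishes at $1$ to order at least $4$, hence identically by Lemma~\ref{vanishing}. So $dr$ kills the submodule generated by $\tau$, and thus some $D_i$. But $D_i$ contains the tangent direction of a line of $X$, on which $dr$ is the identity. This proves the claim. Dually, the spaces $\varphi(\fn_x)$, for $\varphi$ adapted to $f$, span $\fu_{f(x)}$.

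\smallskip
2.) Write $f^*T_M=T_X\oplus N$. We claim $\Hom(T_X,N)=0$. By 1.), a nonzero map $T_X\to N$, followed by a suitable map $N\to T_X$, would be a nonzero scalar. Then $f^*T_M$ would contain $T_X\oplus T_X$, hence $\sO(2)^{\oplus2}$ on a line of $X$. This is impossible: in the embedding of $M$ by $\sum\omega_i$ this curve is a line of the ambient projective space, whose tangent bundle has splitting type $(2,1,\dots,1)$ there.

\smallskip
3.) Let $\varphi$ be adapted, and grade $\fh$ and $\fg$ with respect to $x$ and $f(x)$. Since lines go to lines, $df$ maps $\fh_{-1}$ into $\fg_{-1}$. Let $\eta\in\fh_{-1}$ have image $\xi$. Differentiating the inclusion $\varphi(\fn_x)\subset\fu_{f(x)}$ in the direction $\eta$ gives
\[\varphi([\eta,a])-[\xi,\varphi(a)]\in\fu_{f(x)}\qquad\mbox{for }a\in\fn_x.\]
Since $\fq_x=\fn_x+[\fh_{-1},\fh_1]$, we get $\varphi(\fq_x)\subset\fp_{f(x)}$. So $\varphi$ induces a bundle map $T_X\to f^*T_M$. By 2.) this map is $\kappa(\varphi)\,df$ for a scalar $\kappa(\varphi)$. In other words, for all $a\in\fh$ the vector field $\varphi(a)$ is tangent to $f(X)$ and induces $\kappa(\varphi)a$ on $X$.

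By 1.), $U_{f(x)}$ therefore preserves $f(X)$. It acts nontrivially on a line through $f(x)$, so $\kappa(\varphi)\neq0$ for some $\varphi$. Hence the stabilizer of $f(X)$ is transitive on $f(X)$, and $U_{f(x)}$ has a dense orbit $U_{f(x)}y$ in $f(X)$. The stabilizer thus contains $(P_{f(x)}\cap P_y)U_{f(x)}$, which is a parabolic subgroup (\cite{BT}, 4.4). So $f(X)$ is of subdiagram type. It is simply connected, hence $f$ is an embedding.
\end{proof}

For arbitrary $G$ we use a global argument, which needs two facts on Schubert varieties. In Picard number one both are contained in the work of Hong and Mok and of Hong and Kwon (\cite{HM}, \cite{HK}). The second one also follows from \cite{DL}, Theorem~1.3; we include a short proof. Until the end of this section, $G=\Aut^0(M)$.

\begin{lemma}\label{schubert}
Let $Z\subset M$ be a Schubert variety which is rational homogeneous, with $H=\Aut^0(Z)$ simple. If $Z$ is not a projective space, it is of subdiagram type.
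\end{lemma}

\begin{proof}
Let $Z$ be $B$-stable, and let $T_H$ be a maximal torus of $H$ containing the image of $T$. Both tori have the same finite set of fixed points in $Z$. An ample line bundle on $M$ attaches to a fixed point $z$ an extremal weight $\mu_z$ of $G$ and an extremal weight $\lambda_z$ of $H$, with $\lambda_z|_T-\mu_z$ independent of $z$. For a root $\alpha$ of $G$, the number $\langle\mu_z,\alpha^\vee\rangle$ is positive if and only if $-\alpha$ is a weight of $T_{M,z}$. It is then the degree of the unique $T$-stable curve through $z$ in that direction. The same holds for $H$ and $Z$.

Let $J$ be the set of simple roots of $G$ which are restrictions of roots of $H$. Fix $\alpha\in J$, let $\Gamma$ be the set of roots of $H$ restricting to $\alpha$, and put
\[\epsilon(z)=\langle\mu_z,\alpha^\vee\rangle-\sum_{\gamma\in\Gamma}\langle\lambda_z,\gamma^\vee\rangle.\]
This is an affine function of $\lambda_z$. The weights $\pm\alpha$ occur in $T_{M,z}$ at most once in total, so at most one $\gamma\in\Gamma$ is not orthogonal to $\lambda_z$. If there is one, comparing degrees gives $\epsilon(z)=0$. If there is none, $\alpha$ is not a weight of $T_{Z,z}$. Since $Z$ is $B$-stable, it is then not a weight of $T_{M,z}$, and $\epsilon(z)\ge0$.

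Fix $\gamma\in\Gamma$. We have seen that $\epsilon\ge0$ on the convex hull of the $\lambda_z$, and that $\epsilon$ vanishes at all vertices not orthogonal to $\gamma$. We claim $\epsilon=0$.

If $H$ is not of type $A$, then $\gamma$ and the roots orthogonal to it span the weight space, as one reads off from the root systems. The barycenter of the vertices not orthogonal to $\gamma$ is fixed by the corresponding reflections. So it is the interior point $0$, and $\epsilon=0$.

Let $H$ be of type $A_n$, $n\ge2$. The vertices $x$ are the permutations of a vector $(l_0\ge\dots\ge l_n)$, and we may assume $\langle x,\gamma^\vee\rangle=x_0-x_1$. Write $\epsilon=c+\sum c_ix_i$; then $c_0=c_1$. If $\epsilon\neq0$, there is an index $q$ with $c_q\neq c_0$. Replacing $x$ by $-x$ if necessary, assume $c_q>c_0$. Take a vertex with $x_q=l_0$, $x_1=l_1$ and $x_0=l_n$. Exchanging $x_0$ and $x_q$ lowers $\epsilon$, so $\epsilon(x)>0$. Hence $l_1=l_n$, which means $Z\simeq\PN_n$. This proves the claim.

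Consequently, whenever $\langle\mu_z,\alpha^\vee\rangle\neq0$, the $T$-stable curve joining $z$ and $s_\alpha z$ lies in $Z$. So the fixed point set $Z^T$ is stable under the Weyl group $W_J$. On the other hand, for $z\neq o$ in $Z^T$ there is a simple root $\alpha$ with $\langle\mu_z,\alpha^\vee\rangle<0$. It is a weight of $T_{Z,z}$, hence lies in $J$, and $s_\alpha z$ is lower than $z$. Thus $Z^T=W_Jo$, and $Z$ is the Schubert variety of the subdiagram $J$.
\end{proof}

\begin{lemma}\label{rigid}
Let $Z$ be the Schubert variety of a connected subdiagram $J\supset I$, and assume that $Z$ is not a projective space. Then every submanifold $X$ homologous to $Z$ is a translate of $Z$.
\end{lemma}

\begin{proof}
The complement of the open set in \ref{linear} misses $Z$. By Kleiman's theorem it misses a general translate of $X$. The retraction restricted to this translate preserves the ample class and its degree, so it is an isomorphism onto $Z$. The one-parameter subgroup therefore deforms $X$ to $Z$ through sections. It remains to show that $\fg\to H^0(Z,N_{Z/M})$ is surjective, for then the orbit of $Z$ is open in the Hilbert scheme.

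Let $\fu^-$ be the nilradical of the opposite parabolic subalgebra of $J$, and $K$ the kernel of the surjection $\fu^-\otimes\sO_Z\to N_{Z/M}$. We show $H^1(Z,K)=0$. The weights of $K$ are the $-\beta$, where $\beta$ is a positive root whose support misses $I$ and is not contained in $J$. Suppose that a composition factor with lowest weight $-\beta$ has nonzero $H^1$. By Bott's theorem there is $\alpha\in I$ with $e=-\langle\beta,\alpha^\vee\rangle\ge2$ such that $\beta+(e-1)\alpha$ is dominant for $J$.

Then $S={\rm supp}(\beta)\cup\{\alpha\}$ is connected and not simply laced, and $\alpha$ is a short end node of $S$. By dominance no node of $J\setminus S$ is adjacent to $S$. Hence $J\subsetneq S$ and $I=\{\alpha\}$. If $S$ is of type $C_k$, $F_4$, $G_2$ or $B_3$, every such $J$ gives a projective space. Otherwise $S$ is of type $B_k$ with $k\ge4$. Then $G$ is of type $B_n$ and $M$ is the spinor variety, contrary to $G=\Aut^0(M)$.
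\end{proof}

\begin{proposition}\label{general}
There is an integer $m(M)$ such that every linear immersion $f:X\to M$ which splits to order $m(M)$ is an embedding onto a linear submanifold.
\end{proposition}

\begin{proof}
If $X$ is a projective space, every linear immersion is an embedding onto a linear space. Assume it is not.

\smallskip
1.) Suppose first that $f$ has a compatible system of retractions of all orders. By \ref{order} we get a morphism to $X$ from the completion of $X\times M$ along the graph. The graph generates $X\times M$. So by \ref{G3} this morphism is a rational map, regular along the graph. Its derivative along the first factor vanishes. Hence it is a rational map $r:M\dashrightarrow X$, regular along $f(X)$, with $r\circ f=\id$. In particular $f$ is an embedding.

Let $L$ be ample on $M$ and $n=\dim X$. Since $\Pic(M)\simeq\Pic(X)$, we have $r^*(L|_X)=L$ on the domain of $r$. Write $[X]=\sum m_w[Z_w]$ with Schubert varieties $Z_w$ and integers $m_w>0$. A component $E$ of the indeterminacy locus misses $X$, so $[X]\cdot[E]=0$. By Kleiman's theorem all $[Z_w]\cdot[E]$ are effective, hence zero, and a general translate of $Z_w$ misses $E$. On this translate $r$ is a finite morphism onto $X$, say of degree $d_w$. Then
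\[L^n.X=\sum m_w\,L^n.Z_w=\Big(\sum m_wd_w\Big)L^n.X.\]
So there is just one $Z_w$, and $m_w=d_w=1$. As $X$ is normal, $Z_w\simeq X$. By Lemma~\ref{schubert}, $Z_w$ comes from a subdiagram. We may take it connected because $H$ is simple, and it contains $I$ because no $\omega_i$ is trivial on $Z_w$. By Lemma~\ref{rigid}, $X$ is of subdiagram type.

\smallskip
2.) There are finitely many possibilities for $X$. For each of them the linear immersions form a scheme of finite type. Those for which the conclusion holds are finitely many orbits of $G\times\Aut(X)$, so the others form a constructible set. By \ref{order}, the pairs consisting of such a bad immersion and a retraction of order $k$ form a constructible subset $\mathcal R_k$ of a scheme of finite type. Restriction gives morphisms $\mathcal R_{k+1}\to\mathcal R_k$.

Over the uncountable field $\KC$, a decreasing sequence of nonempty constructible sets has nonempty intersection. So if all $\mathcal R_k$ were nonempty, we could choose step by step a point of their inverse limit. This contradicts 1.).
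\end{proof}

\section{Retracts and tubular neighborhoods}

\begin{theorem}\label{main}
For every rational homogeneous manifold $M=G/P$ there is an integer $k(M)$ such that the following are equivalent for a submanifold $X\subset M$:
\begin{enumerate}
\item $X$ splits to order $k(M)$;
\item $X$ is a holomorphic retract of a neighborhood;
\item $X$ is an algebraic retract of a Zariski open neighborhood;
\item there are projections $p_a:M\to G/P_a$ and linear submanifolds $Y_a\subset G/P_a$ such that $(p_1,\dots,p_s)$ maps $X$ isomorphically onto $Y_1\times\dots\times Y_s$.
\end{enumerate}
If $G$ is simply laced and $M$ has depth $d$, one may take $k(M)=2d+68$.
\end{theorem}

\begin{proof}
If (4) holds, compose the $p_a$ with the retractions from \ref{linear} to obtain (3). Clearly (3) implies (2), and (2) implies (1) for any choice of $k(M)$.

Let $m\ge1$ be at least as large as the numbers $m(M_A)$, $A\subset I$, of Proposition~\ref{general}, and put $k(M)=\nu+2(m+d-2)$. Then (1) implies (4) by Propositions~\ref{reduction} and \ref{general}. If $G$ is simply laced, then $\nu=64$, and Proposition~\ref{ADE} allows $m=4$.
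\end{proof}

\begin{example}\label{twistor}
Let $M$ be an adjoint variety of type other than $A$ and $C$; it has Picard number one. The orbit of $o$ under the $SL_2$ of the highest root is a conic $C$ with normal bundle $N=\sO_{\PN_1}(1)^{\oplus(\dim M-1)}$, a twistor line. The obstruction to extending a retraction to order $j$ lies in $H^1(C,S^jN^*\otimes T_C)$, which vanishes for $j\le3$. So $C$ splits to order three. It is not linear, hence $k(M)\ge4$.
\end{example}

A {\em holomorphic tubular neighborhood} of $X$ is a neighborhood which is isomorphic, by a map fixing $X$, to a neighborhood of the zero section in $N_{X/M}$. The ``if''-part of the next theorem is known from the theory of equalized $\KC^*$-actions (see \cite{FS}).

\begin{theorem}\label{tube}
Let $M_0$ be the smallest fiber of a projection of $M$ which contains $X$, and let $\fg$ be the Lie algebra of $\Aut(M_0)$. Then $X$ has a holomorphic tubular neighborhood in $M$ if and only if there is a grading $\fg=\fg^{-1}\oplus\fg^0\oplus\fg^1$ such that $X$ is the closed orbit in $M_0$ of the parabolic subgroup with Lie algebra $\fg^{-1}\oplus\fg^0$.
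\end{theorem}

\begin{proof}
A neighborhood of $M_0$ in $M$ is the product of $M_0$ and a ball. Given a grading as stated, $\fg^1$ is abelian. So $(\xi,x)\mapsto\exp(\xi)x$ identifies $N_{X/M_0}$, whose fibers are $\fg^1/(\fg^1\cap\fp_x)$, with an open subset of $M_0$.

Conversely, take the Euler vector field of a tubular neighborhood, restrict it to $M_0$ and take its component $v$ tangent to $M_0$. Then $v$ vanishes on $X$, and its linear part at $x\in X$ is a projection with kernel $T_{X,x}$. Since $X$ generates $M_0$, the field $v$ is rational by \ref{G3}. Its polar divisor misses $X$, hence is empty. So $v\in\fg$.

The semisimple part of $v$ has the same properties, and we replace $v$ by it. After a change of sign if necessary, its eigenvalues lie in $\{0,1\}$ on $\fg/\fp_x$, hence in $\{0,-1\}$ on $\fu_x$. Now $\fg$ is spanned by $\fu_x$, a $v$-stable opposite nilradical, and the brackets of these two. So $v$ defines a grading of the required form. The submanifold $X$ is a component of the zero set of $v$, hence an orbit of the group with Lie algebra $\fg^0$, and $\fg^{-1}\subset\fp_x$ for all $x\in X$.
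\end{proof}

\section{The first neighborhood}

From now on $X$ is any rational homogeneous manifold of positive dimension. We consider maps to flag manifolds of vector spaces $V$, and use the trace form on $\mathfrak{sl}(V)$ in \ref{adapted}.

\begin{abs}\label{modules}
{\bf $X$-modules.} An {\em $X$-module} is a vector space $V$ with a linear map $\varphi:\fh\to\End(V)$ which is adapted to some morphism from $X$ to a flag manifold of $V$. This means that $V\otimes\sO_X$ has a finite filtration by subbundles $V^j$ with $\varphi(\fn_x)V^j_x\subset V_x^{j+1}$.

The endomorphism $c(\varphi)$ does not depend on the filtration. Indeed, let $\varphi$ be adapted to $f:X\to M$ and to $f':X\to M'$. Since $SL(V)$ has finitely many orbits on $M\times M'$, a dense open subset of $X$ is mapped into one orbit. For a tangent vector $\tau$ at a point $x$ of this set there is thus one $\xi\in\mathfrak{sl}(V)$ inducing both $df(\tau)$ and $df'(\tau)$. For $a\in\fn_x$, both definitions give $\langle c(\varphi)a,\tau\rangle=\tr(\varphi(a)\xi)$. This is a form of the isotropy of Springer fibers used in \cite{FH1}.

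Moreover $c$ is additive on direct sums. It vanishes if the filtration can be chosen constant, and it is the identity for the adjoint representation with its homogeneous filtration.
\end{abs}

\begin{theorem}\label{universal}
Let $V$ be any $X$-module. Then $X$ has an embedding into a flag manifold whose tangent sequence has exactly one splitting, and this splitting contains $V$ as a direct summand.
\end{theorem}

\begin{proof}
1.) Let $\varphi_V$ be the given map. Put $q=\dim X+1$ and $u=\frac1q\id-c(\varphi_V)$. By \ref{adapted} we may view $u$ as a linear map $\fh\to\fh$ preserving every $\fn_x$. Then ${\rm ad}\circ u$ makes $\fh$ an $X$-module with $c=u$. Choose $N\ge1$ such that the filtrations of $V$ and $\fh$ have the form $V^0\supset\dots\supset V^{N+1}=0$. Let $\Lambda=\bigoplus_{j=0}^N\fh^{\otimes j}$ be the truncated tensor algebra, with $\fh$ acting by left multiplication and the constant filtration by degree. Consider the $X$-module
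\[W=(V\oplus\fh\oplus\Lambda)^{\oplus q},\]
with structure map $\varphi$ and filtration $W^j$. By construction $c(\varphi)=\id$. Let $\varepsilon:W\to\KC^q$ give the constant terms of the $q$ copies of $\Lambda$.

The bundle of algebras $\sA=\bigoplus_{j=0}^N\Omega_X^{\otimes j}$ acts on $W\otimes\sO_X$. Let $\sA^j$ be its part of degree at least $j$. If $\alpha\in\sA_x$ has lowest term $\alpha_j$, the component of $\alpha w$ of degree $j$ in $\Lambda^{\oplus q}$ is $\alpha_j\otimes\varepsilon(w)$. This shows:
\begin{enumerate}
\item[(a)] If $\varepsilon(w)\neq0$, then $\alpha w\in W^j_x$ if and only if $\alpha\in\sA_x^j$.
\item[(b)] If $\varepsilon(w),\varepsilon(w')$ are independent, then $\alpha w+\alpha'w'=0$ implies $\alpha=\alpha'=0$.
\end{enumerate}

\smallskip
2.) For a linear map $\psi:\fh\to\End(W)$ and a pair $(x,w)$ with $\varepsilon(w)\neq0$, consider the condition
\begin{equation}\label{cond}
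\psi(\fn_x)w\subset\sA^1_xw.
\end{equation}
It is linear in $\psi$, and by (a) it is closed in $(x,w)$. Hence there are finitely many pairs $(x_i,w_i)$, with distinct $x_i$, such that (\ref{cond}) at these pairs implies (\ref{cond}) everywhere.

Let $L$ be sufficiently ample. The sections $v$ of $W\otimes L$ with $v(x_i)\in\KC w_i$ for all $i$ generate this bundle outside the $x_i$. Since $q>\dim X$, a general such $v$ has $\varepsilon(v)$ nowhere zero. By (a),
\[0\subset\sA^Nv\subset\dots\subset\sA^1v\subset\sA v\subset\sA v+W^N\subset\dots\subset\sA v+W^1\subset W\]
is a flag of subbundles. It defines a morphism $f$ from $X$ to a flag manifold, and $\varphi$ is adapted to $f$. As $c(\varphi)=\id$, the map $f$ is an immersion with splitting tangent sequence. The projection of $\sA_x^Nv$ to $\Lambda^{\oplus q}$ is $\fn_x^{\otimes N}\otimes\varepsilon(v(x))$, which determines $x$. So $f$ is an embedding.

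\smallskip
3.) Let $\psi$ be any splitting. Then (\ref{cond}) holds at all pairs $(x,v(x))$, hence everywhere. We use the usual argument with separating vectors. Fix $a\in\fn_x$. For $\varepsilon(w)\neq0$ we have $\psi(a)w=\alpha_ww$ with a unique $\alpha_w\in\sA_x^1$. If $\varepsilon(w)$ and $\varepsilon(w')$ are independent, (b) gives $\alpha_w=\alpha_{w+w'}=\alpha_{w'}$. So $\alpha_w$ is constant, and $\psi$ is a bundle map
\[\Omega_X\longrightarrow\sA^1=\Omega_X\oplus\Omega_X^{\otimes2}\oplus\dots\oplus\Omega_X^{\otimes N}.\]
Since $\Omega_X$ is semistable of negative slope, $\Hom(\Omega_X,\Omega_X^{\otimes j})=0$ for $j\ge2$. Thus $\psi=\varphi\circ e$ for some $e\in\End(\Omega_X)$, and $e=c(\psi)=\id$.
\end{proof}

\begin{corollary}\label{wild}
To every vector space $U$ and every linear map $Z:\fh\to\End(U)$ one can attach an embedding of $X$ into a flag manifold, with a unique splitting $\varphi_Z$, such that:
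\begin{enumerate}
\item If $Z$ and $Z'$ are irreducible and $\varphi_Z$ is conjugate to $\varphi_{Z'}$, then $Z$ is conjugate to $Z'$.
\item If $\tr\circ Z\neq0$, then $\varphi_Z$ is not equivariant for any group acting transitively on $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $U'$ be a second copy of $U$, and let $a\in\fh$ act on $V=U\oplus(U\otimes\fh)\oplus U'$ by
\[u\mapsto u\otimes a,\qquad u\otimes b\mapsto\langle a,b\rangle u',\qquad u'\mapsto Z(a)u.\]
The Killing form vanishes on $\fn_x$. So the flag
\[0\subset U\otimes\fn_x\subset(U\otimes\fn_x)\oplus U\subset(U\otimes\fn_x)\oplus U\oplus U'\subset V\]
makes $V$ an $X$-module. Its structure map is conjugate to its multiple by a primitive third root of unity, so $c=0$. Apply Theorem~\ref{universal}. The other summands of $\varphi=\varphi_Z$ are then $H$-equivariant and independent of $Z$.

Let $K=\sum\varphi(b_l)^2$ for an orthonormal basis $(b_l)$ of $\fh$. The operator $\varphi(a)K$ acts on the three summands of $V$ by
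\[u\mapsto(\dim\fh)Z(a)u,\qquad u\otimes b\mapsto Z(b)u\otimes a,\qquad u'\mapsto(Z(a)u)'.\]
Therefore
\[\tr\big(\varphi(a_1)K\cdots\varphi(a_n)K\big)=q\big((\dim\fh)^n+2\big)\,\tr\big(Z(a_1)\cdots Z(a_n)\big)+\theta_n(a_1,\dots,a_n),\]
where $\theta_n$ is $H$-invariant and independent of $Z$. An irreducible tuple of matrices is determined up to conjugation by the traces of its words. This proves (1).

For (2) note that $\theta_1=0$. So a group for which $\varphi_Z$ is equivariant fixes the nonzero vector field on $X$ dual to $\tr\circ Z$. This vector field has a zero, hence the group is not transitive.
\end{proof}

In particular, the embeddings in (2) do not arise from the standard construction of split submanifolds. That construction starts from a closed orbit of a reductive subgroup with splitting tangent sequence and takes a section of a homogeneous fibration of this orbit, and it always yields an equivariant splitting.

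\end{document}
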